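\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\QZ}{\mathbb Q/\mathbb Z}
\newcommand{\BA}{\mathbf A}
\newcommand{\CO}{\mathcal O}
\newcommand{\CK}{\mathcal K}
\newcommand{\FB}{\mathfrak B}
\newcommand{\gm}{\mathbb G_m}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\Fb}{\breve F}
\DeclareMathOperator{\SL}{\mathbf{SL}}
\DeclareMathOperator{\SU}{\mathbf{SU}}
\DeclareMathOperator{\Sp}{\mathbf{Sp}}
\DeclareMathOperator{\Spin}{\mathbf{Spin}}
\DeclareMathOperator{\br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nrd}{Nrd}
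\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}

\title{Strong approximation for classifying varieties of simply connected groups over $p$-adic function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be the function field of a $p$-adic curve and let $Z=\SL_n/H$ with $H$ semisimple simply connected. We study the closure of $Z(K)$ in the adelic space away from a non-empty finite set of places. For $H=\SL_1(A)$, with no hypothesis on $A$, on the curve or on $p$, we show that the closure is cut out by a finite group of Brauer classes. This group can be larger than the one giving the reciprocity obstruction. For $H$ of type $\mathsf F_4$, $\mathsf E_6$, $\mathsf E_7$ or $\mathsf E_8$, we show that strong approximation fails away from every finite set. Finally, for $p\geq5$ and every $H$, we show that the closure is determined by the Rost invariant, provided that all real valuations of $K$ are taken into account.
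\end{abstract}

\section{Introduction}
Let $X$ be a smooth proper geometrically integral curve over a $p$-adic field $k$, with function field $K$. The closed points of $X$ play the role of places, and unramified cohomology of degree $3$ gives a reciprocity obstruction analogous to the Brauer--Manin obstruction. Harari, Scheiderer and Szamuely \cite{HS,HSS} showed that it controls the Hasse principle and weak approximation for torsors under tori. Linh \cite{Linh} treated several classes of homogeneous spaces, and Tian \cite{Tian} recently introduced further cohomological obstructions. For strong approximation, the case of tori is due to Harari and Izquierdo \cite{HI}.

Zhang \cite{Zhang} considered classifying varieties $Z=E/H$, where $E$ is a special, split, semisimple simply connected group such as $\SL_n$. Fix a non-empty finite set $S\subseteq X^{(1)}$, and let $\overline{Z(K)}^S$ be the closure of $Z(K)$ in the adelic space $Z(\BA_K^S)$ away from $S$. For $H=\SL_1(A)$, Zhang proved that the reciprocity obstruction is the only one if $A$ is unramified on $X$ and $\Pic^0(X)/m=0$, where $m$ is the exponent of $A$ (Theorem 3.10 of \cite{Zhang}). These hypotheses force $[A]$ to come from $\br k$, and they exclude all curves of positive genus when $p\mid m$. Remark 3.13 of \cite{Zhang} expresses the hope that the same description holds more generally.

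We first remove both hypotheses. The answer involves the Brauer classes that are everywhere locally multiples of $A$:
\[\FB_S(A):=\{\beta\in\br K\mid \beta_v\in\langle A_v\rangle\text{ for all }v\in X^{(1)},\ \ \beta_v=0\text{ for all }v\in S\}.\]

\begin{thm}[Theorem \ref{thm inner}]\label{intro inner}
Let $A$ be any central simple $K$-algebra and let $Z=E/\SL_1(A)$. The group $\FB_S(A)$ is finite, and there is an exact sequence of pointed sets
\[1\to\overline{Z(K)}^S\to Z(\BA_K^S)\to\FB_S(A)^D\to1.\]
Strong approximation away from $S$ holds if and only if $\FB_S(A)=0$, which is the case for $S$ large enough. The reciprocity obstruction is the only one if and only if $\FB_S(A)\subseteq\langle A\rangle$.
\end{thm}

The last condition holds under Zhang's hypotheses, and also for every constant algebra on a curve with good reduction (Corollary \ref{cor good}). It fails for a constant quaternion algebra on an elliptic curve (Example \ref{eg elliptic}) and for ramified quaternion algebras on $\mathbb P^1$ (Example \ref{eg line}). So the larger group $\FB_S(A)$ is needed once either hypothesis is dropped.

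For other stabilizers, enlarging $S$ need not restore strong approximation. This already happens in outer type $\mathsf A$ (Example \ref{eg outer}), and it always happens in the following exceptional types.

\begin{thm}[Theorem \ref{thm exceptional} and Corollary \ref{cor split}]\label{intro exceptional}
Let $H$ be any simply connected $K$-group of type $\mathsf F_4$, $\mathsf E_6$, $\mathsf E_7$ or $\mathsf E_8$. For every finite $S$, strong approximation away from $S$ fails for $E/H$, and the reciprocity obstruction is not the only one. If $H$ is a split semisimple simply connected group, then $E/H$ satisfies strong approximation away from $S$ if and only if $H$ has no factor of these four types.
\end{thm}

These failures come from valuations of $K$ that are non-trivial on $k$. Let $\Omega$ be the set of rank one valuations of $K$ whose restriction to $k$ is trivial or $p$-adic. It contains $X^{(1)}$. For $H$ absolutely almost simple and simply connected, let $R$ be its Rost invariant, viewed as a function on points of $Z$. Define $Z(\BA_K^S)^\Omega$ as the set of adelic points $(z_v)_{v\notin S}$ which extend to a family $(z_w)\in\prod_{w\in\Omega}Z(K_w)$ such that
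\[(R(z_w))_{w\in\Omega}\ \text{ comes from a single class in }H^3(K,\QZ(2)).\]

\begin{thm}[Theorem \ref{thm general}]\label{intro general}
Let $H$ be absolutely almost simple and simply connected, and let $Z=E/H$. If $p\geq5$, then
\[\overline{Z(K)}^S=Z(\BA_K^S)^\Omega.\]
The same holds for $p=3$ if $H$ is neither of type $\mathsf E_6$ nor trialitarian. It holds for every $p$ if $H$ is of inner type $\mathsf A$, is strongly inner (for example of type $\mathsf G_2$, $\mathsf F_4$ or $\mathsf E_8$), or is of inner type and defined over $k$.
\end{thm}

By Weil restriction this describes the closure for all semisimple simply connected stabilizers when $p\geq5$. No condition relates $p$ to the rank or to the order of the Weyl group. We do not prove the equality in general for $p=2,3$.

Theorem \ref{intro inner} rests on the duality theorems of \cite{HSS}. The results on other types rest on the Rost invariant over two-dimensional local fields. There we follow Gille \cite{Gil00} in combining Bruhat--Tits theory with the Brylinski--Deligne extension. Injectivity of the Rost invariant over such fields is due to Kato \cite{Kat80} in inner type $\mathsf A$; see \cite{CTPS12} for split groups and \cite{PS24} for classical groups in good residue characteristic. The idea of using vertical valuations and reciprocity laws on a regular model is due to Colliot-Th\'el\`ene, Parimala and Suresh \cite{CTPS16}. Global torsors are built by the patching method of Harbater, Hartmann and Krashen \cite{HHK}, and our passage from arbitrary valuations to patches follows the idea of \cite{HHKP} and \cite{Meh}.

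\section*{Preliminaries}
\subsection*{Notation}
For a field $F$ of characteristic $0$ we put $H^3(F):=H^3(F,\QZ(2))$. For a finite abelian group $M$ we put $M^D:=\Hom(M,\QZ)$. We write $\langle A\rangle$ for the subgroup generated by the Brauer class of $A$. A subscript $v$ or $w$ on a class denotes its restriction to the completion $K_v$ or $K_w$. The set $S$ is always finite and non-empty.

\subsection*{The Rost invariant}
A \emph{simple group} means an absolutely almost simple, simply connected group. It is \emph{strongly inner} if it is the twist of a split simple group $H_0$ by an $H_0$-torsor. A simple group $H$ has a Rost invariant $R:H^1(F,H)\to H^3(F)$. Twisting $H$ by a torsor $\xi$ translates $R$ by $R(\xi)$ (cf.\ Lemme 7 of \cite{Gil00}). So $R$ is injective as soon as it has trivial kernel for all such twists. For $H=\SL_1(A)$ we have $H^1(F,H)=F^\times/\Nrd(A^\times)$ and $R(f)=(f)\cup[A]$ (cf.\ \cite{GQ}), and the order of the invariant $R$ is the exponent of $A$ (cf.\ \cite{GMS}).

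A point $z\in Z(F)$ defines a class $[z]\in H^1(F,H)$, and we put $R(z):=R([z])$. The reciprocity obstruction is given by a group $\overline H^3_{\nr,S}(Z,\QZ(2))$. By \S3.2 of \cite{Zhang}, this is the group of invariants $nR$ which become zero as invariants of $H_{K_v}$ for all $v\in S$, and $nR$ pairs with $(z_v)$ to give $n\sum_{v\notin S}\inv_vR(z_v)$, with $\inv_v$ as below.

\subsection*{Two-dimensional local fields}
A \emph{$2$-local field} is a complete discretely valued field $F$ of characteristic $0$ whose residue field is a finite extension of $\mathbb Q_p$ or of $\mathbb F_p((t))$. We use the following results of Kato (cf.\ \S3 of \cite{Kat80}; for (K2) see also the introduction of \cite{HW}).
\begin{itemize}
\item[(K1)] There is an isomorphism $\inv:H^3(F)\simeq\QZ$, which commutes with corestriction. Hence restriction to a finite extension multiplies $\inv$ by the degree.
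\item[(K2)] For every central simple $F$-algebra $A$, the kernel of $f\mapsto(f)\cup[A]$ on $F^\times$ is $\Nrd(A^\times)$.
\end{itemize}

\subsection*{$p$-adic function fields}
For $v\in X^{(1)}$ the field $K_v$ is $2$-local, and $\sum_v\inv_v\gamma=0$ for $\gamma\in H^3(K)$ by Weil reciprocity. The cup-product $H^1(K_v,\mu_m)\times H^2(K_v,\mu_m)\to\QZ$ is a perfect pairing of finite groups. With (K2) it gives
\begin{equation}\label{local dual}
H^1(K_v,\SL_1(A))\simeq\langle A_v\rangle^D.
\end{equation}
For a non-empty affine open $U\subseteq X$, the groups $H^i(U,\mu_m)$ are finite and $H^3_c(U,\mu_m)\simeq H^1(U,\mu_m)^D$ (cf.\ \S2 of \cite{HSS}). So the following sequence is exact:
\begin{equation}\label{global dual}
H^2(U,\mu_m)\to\bigoplus_{v\notin U}H^2(K_v,\mu_m)\to H^1(U,\mu_m)^D.
\end{equation}
Lichtenbaum \cite{Lic} proved that evaluation at closed points identifies $\br X$ with the dual of $\Pic X$. In particular $\br K\to\prod_{v\in X^{(1)}}\br K_v$ is injective.

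\subsection*{Models and patching}
A \emph{model} is a regular projective flat $\CO_k$-scheme with generic fiber $X$. For a closed point $P$ of a model, let $K_P$ be the fraction field of $\widehat\CO_P$. We write $v\to P$ if $v\in X^{(1)}$ specializes to $P$. There are infinitely many such $v$, and $K_P\subseteq K_v$ for each of them. A \emph{branch} at $P$ is a height one prime $\wp$ of $\widehat\CO_P$ containing $p$. The completion $K_\wp$ of $K_P$ at $\wp$ is a $2$-local field of mixed characteristic. With Kato's sign conventions, every $\gamma\in H^3(K)$ satisfies the reciprocity law (cf.\ Proposition 1.7 of \cite{Kat86})
\begin{equation}\label{rec at P}
\sum_{v\to P}\inv_v\gamma+\sum_{\wp\text{ at }P}\inv_\wp\gamma=0.
\end{equation}

Let $U$ be a non-empty affine open subset of a component of the special fiber, meeting no other component. Let $K_U$ be the fraction field of the $p$-adic completion of the ring of elements of $K$ regular along $U$. Then $K_U\subseteq K_P$ for $P\in U$, and $K_U\subseteq K_\wp$ for the branches $\wp$ on that component. Choose one such $U$ in each component, and let $\mathcal P$ be the finite set of remaining closed points. By Theorem 3.5 of \cite{HHK}, classes in the sets $H^1(K_U,H)$ and $H^1(K_P,H)$, $P\in\mathcal P$, come from a common class in $H^1(K,H)$ if they agree over $K_\wp$ for all branches at points of $\mathcal P$.

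\begin{lem}\label{lem chain}
Let $P_0$ be a closed point of a model, and for $n\geq0$ let $P_{n+1}$ be a closed point of the exceptional curve of the blow-up of $P_n$. Then $\bigcup_n\CO_{P_n}$ is contained in the valuation ring of a unique $w\in\Omega$. Every finite extension of $K$ inside the henselization $K_w^h$ embeds into $K_{P_n}$ for $n$ large.
\end{lem}
\begin{proof}
The union $V$ is a valuation ring of $K$ by Lemma 12 of \cite{Abh}. It has finite rank and dominates $\CO_k$, so its rank one coarsening $w$ lies in $\Omega$. The fraction field of $V^h=\varinjlim\CO_{P_n}^h$ is henselian for an extension of $w$, hence contains $K_w^h$. Finally $\CO_{P_n}^h\subseteq\widehat\CO_{P_n}$.
\end{proof}

\subsection*{Strong approximation}
The following reduction is the one used in \cite{Zhang}.
\begin{lem}\label{lem closure}
Let $H$ be semisimple simply connected. The map $Z(\BA_K^S)\to\bigoplus_{v\notin S}H^1(K_v,H)$ is surjective, and $\overline{Z(K)}^S$ is the preimage of the image of $H^1(K,H)$.
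\end{lem}
\begin{proof}
Since $E$ is special, $H^1(F,H)$ is the set of $E(F)$-orbits in $Z(F)$. For almost all $v$, Kneser's theorem gives $H^1(\CO_v,H)=H^1(\kappa(v),H)=1$, so $E(\CO_v)$ is transitive on $Z(\CO_v)$. The map is therefore well defined and surjective, and its fibers are the $E(\BA_K^S)$-orbits, which are open. As $E(K)$ is dense in $E(\BA_K^S)$, a fiber containing a rational point lies in $\overline{Z(K)}^S$. The other fibers do not meet $\overline{Z(K)}^S$.
\end{proof}
If $H=\prod_jR_{K_j/K}H_j$ with $H_j$ simple, Shapiro's lemma reduces the description of this image to the same problem for each $H_j$ over $K_j$, away from the places above $S$. So we may assume that $H$ is simple.

\section{Torsors over two-dimensional local fields}
In this section $F$ is a $2$-local field with residue field $\kappa$, and $H$ is a simple $F$-group. Let $\Fb\subseteq F^t$ be the maximal unramified and maximal tamely ramified extensions of $F$. Put $\Gamma=\Gal(\Fb/F)=\Gal(\kappa_s/\kappa)$. We call $H$ \emph{tame} if it splits over $F^t$. This is automatic when $\kappa$ has characteristic $0$, in particular for $F=K_v$.

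\begin{thm}\label{thm local}
The map $R:H^1(F,H)\to H^3(F)$ is injective if $H$ is tame, if $H$ is of inner type $\mathsf A$, or if $H$ is of outer type $\mathsf A$ and $p\neq2$.
\end{thm}

We use two facts about the local field $\kappa$, valid in any characteristic (cf.\ \cite{BT3} and Chapter 10 of \cite{KP}). Simply connected semisimple $\kappa$-groups have trivial $H^1$, and every semisimple $\kappa$-group has an anisotropic maximal torus. Such a torus has trivial $H^2$ by Tate--Nakayama duality.

\subsection{The central extension}
\begin{lem}\label{lem unramified}
We have $H^1(F^t,H_0)=1$ for every split simple group $H_0$. If $H$ is tame, then $H$ is quasi-split over $\Fb$ and $H^1(\Fb,H)=1$.
\end{lem}
\begin{proof}
By (K1), $H^3$ vanishes for every algebraic extension of $\Fb$. By the Merkurjev--Suslin theorem these fields have cohomological dimension at most $2$. Moreover the absolute Galois group of $F^t$ is pro-$p$. Gille \cite{Gil01} proved that in cohomological dimension at most $2$, an $H_0$-torsor is trivial if $H_0$ is not of type $\mathsf E_8$, and is trivial in type $\mathsf E_8$ if it is split by a cyclic extension of degree $2$, $3$ or $5$. This gives the first assertion, except for $\mathsf E_8$ and $p\geq7$. In that case $p$ is not a torsion prime, so every torsor is split by an extension of degree prime to $p$, hence is trivial over $F^t$.

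Let $H$ be tame and $\xi\in H^1(\Fb,H)$. Both $H$ and its twist by $\xi$ split over $F^t$. By Theorem 1.1 of \cite{Gil18}, both are then quasi-split over $\Fb$. So $\xi$ comes from a Borel subgroup of $H_{\Fb}$. Its maximal torus is quasi-trivial, whence $\xi=1$.
\end{proof}

Until the end of the proof of Proposition \ref{prop kernel}, assume that $H$ is tame. Put $G=H(\Fb)$, so that $H^1(F,H)=H^1(\Gamma,G)$. Let $q$ be the Weyl-invariant quadratic form on the absolute coroot lattice with value $1$ on short coroots, and put $b(y,y')=q(y+y')-q(y)-q(y')$. Brylinski and Deligne \cite{BD} attach to $q$ a central extension $\widetilde H$ of $H$ by the Zariski sheaf $\CK_2$. Pushing out $\widetilde H(\Fb)$ by the tame symbol gives a $\Gamma$-equivariant central extension and its boundary map:
\[1\to\kappa_s^\times\to\widehat G\to G\to1,\qquad\delta:H^1(F,H)\to\br\kappa.\]
The relation between $\delta$ and $R$ goes back to \cite{Gil00}. We need only a weak form of it.

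\begin{lem}\label{lem delta}
If $nR(\xi)=0$, then $n\delta(\xi)=0$.
\end{lem}
\begin{proof}
Let $Y$ be a torsor with class $\xi$. We recall three facts (cf.\ Appendix B of \cite{EKLV} and Part 2, \S\S6 and 9 of \cite{GMS}). For every extension $F'/F$ we have $H^0(H_{F'},\CK_2)=K_2(F')$. The group $H^1(H_{F'},\CK_2)$ is infinite cyclic, generated by $\widetilde H$. The cokernel of $H^1(Y,\CK_2)\to H^1(Y_{\overline F},\CK_2)=\Z$ embeds into the kernel of $H^3(F)\to H^3(F(Y))$, which is generated by $R(\xi)$.

Hence there is a $\CK_2$-torsor $\widetilde Y\to Y$ of geometric class $n$. A point of $Y(\Fb)$ identifies $Y$ with $H$ over $\Fb$, and then $\widetilde Y$ is isomorphic over $\Fb$ to the $n$th Baer multiple $\widetilde H_n$. So over $\Fb$ the action of $H$ on $Y$ lifts to an action of $\widetilde H_n$ on $\widetilde Y$ extending that of $\CK_2$. Two lifts differ by a section of $\CK_2$ on $Y\times H$ which is trivial on $Y\times1$, and such a section is trivial by the first fact. The lift is therefore $\Gamma$-equivariant. Thus $\widetilde Y(\Fb)$ defines a lift of $\xi$ to $H^1(\Gamma,\widetilde H_n(\Fb))$, which gives $n\delta(\xi)=0$.
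\end{proof}

Consider the building of the quasi-split group $H_{\Fb}$ (cf.\ \cite{BT2}). Let $\Delta$ be the set of types of its vertices. The \emph{type} of a facet is the set of types of its vertices. The group $G$ preserves types and is transitive on the facets of each type. The stabilizer $G_x$ of a facet $x$ is the group of integral points of a smooth affine model of $H_{\Fb}$ with connected fibers. As $H$ is tame, the special fiber is an extension of a reductive $\kappa_s$-group $M_x$ by a split unipotent group. The facets $y$ having $x$ as a face correspond to the parabolic subgroups of $M_x$, and $M_y$ is the reductive quotient of the corresponding parabolic subgroup. If $x$ is $\Gamma$-stable, then the model descends, and Hensel's lemma and d\'evissage of the unipotent radical give
\begin{equation}\label{hensel}
H^1(\Gamma,G_x)\simeq H^1(\kappa,M_x).
\end{equation}

For a smooth model, Construction 12.11 of \cite{BD} gives a central extension of the special fiber by $\gm$. It is functorial in the model and the base, and on integral points it induces the extension defined by the tame symbol (see also \cite{Wei}). The local triviality needed for the construction follows from Gersten's conjecture for $K_2$ on smooth schemes over a discrete valuation ring, proved in \cite{Blo}. The extension splits uniquely over the unipotent radical. So the preimage $\widehat G_x\subseteq\widehat G$ of $G_x$ is the pullback of an extension of reductive groups
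\[1\to\gm\to\widehat M_x\to M_x\to1.\]

\begin{lem}\label{lem coroots}
There are positive integers $(g_i)_{i\in\Delta}$ and a generator $c$ of the cocharacter group of $\gm$ with the following properties.
\begin{itemize}
\item[(a)] For a vertex $z$ of type $i$, the character group of $\widehat M_z$ is generated by a character $\Lambda_z$ with $\langle\Lambda_z,c\rangle=g_i$.
\item[(b)] For a facet $x$, the derived group of $\widehat M_x$ is simply connected, and the $\Lambda_z$, for $z$ a vertex of $x$, induce a basis of its character group.
\item[(c)] Let $z$ be a vertex of type $i$, not a vertex of $x$, such that $x$ and $z$ span a facet. On the corresponding maximal parabolic subgroup of $\widehat M_x^{\der}$, the character $\Lambda_z$ induces the fundamental weight $\omega_i$.
\end{itemize}
If $H$ is split, the $g_i$ are $1$ and the coefficients of the coroot of the highest root in the simple coroots.
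\end{lem}
\begin{proof}
Let $T_0$ be a maximal split torus of $H_{\Fb}$, with centralizer $T$ and cocharacter lattice $N$. Normalize the valuation by $\mathrm{val}(\Fb^\times)=\Z$. Identify the apartment of $T_0$ with $N\otimes\mathbb R$, taking as origin a special vertex $o$ with $M_o$ simply connected. An alcove at $o$ is bounded by the simple roots $a_1,\dots,a_r$ of $M_o$ and by one more affine root $a_0=\epsilon-\theta$. The root data of quasi-split groups give the following list (cf.\ \S4.2 of \cite{BT2}).
\begin{center}
\begin{tabular}{llcc}
$H_{\Fb}$&$\theta$&$\epsilon$&$q(\theta^\vee)$\\\hline
split&highest root&$1$&$1$\\
outer of degree $e$, not of type $\mathsf A_{2r}$&highest short root&$1/e$&$e$\\
outer of type $\mathsf A_{2r}$, with $M_o=\Sp_{2r}$&half the highest root&$1/4$&$4$
\end{tabular}
\end{center}
In the second row $\theta^\vee$ is a sum of $e$ orthogonal absolute coroots, and in the third it is twice an absolute coroot. In every row $\epsilon q(\theta^\vee)=1$.

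The standard model of $T_0$ has a residual extension, which is a maximal torus of $\widehat M_x$ for every facet $x$ of the apartment. Its cocharacter lattice is an extension $0\to\Z c\to\widehat N\to N\to0$, on which the normalizer of $T_0$ in $G$ acts. An element $t\in T(\Fb)$ which translates the apartment by $\nu$ acts by
\[\hat y\mapsto\hat y\pm b(\nu,y)c,\]
where $y\in N$ is the image of $\hat y$ and the sign is fixed. For split $T$ this follows by taking tame symbols in the commutator formula $[y(u),y'(u')]=\{u,u'\}^{b(y,y')}$ (cf.\ Proposition 3.13 of \cite{BD}). In general, pass to a splitting field. This raises tame symbols to the power of the ramification index, and that integer can be cancelled because $\widehat N$ is torsion-free.

Let $\hat a_i^\vee\in\widehat N$ be the coroot attached to $a_i$ in $\widehat M_x$, for a face $x$ of the alcove on the wall of $a_i$. It is determined by the action on $\widehat N$ of the reflection $s_i$ in that wall, so it does not depend on $x$. Since $M_o$ is simply connected, $\hat a_1^\vee,\dots,\hat a_r^\vee$ lift a basis of $N$. Let $\hat\theta^\vee$ be the lift of $\theta^\vee$ in their span. The reflection $s_0$ is the reflection $s_\theta$ fixing $o$, followed by the translation by $\epsilon\theta^\vee$. Using $b(\theta^\vee,y)=q(\theta^\vee)\langle\theta,y\rangle$, we get
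\[s_0(\hat y)=\hat y-\langle\theta,y\rangle\bigl(\hat\theta^\vee\pm\epsilon q(\theta^\vee)c\bigr).\]
After choosing the sign of $c$, this says that $\hat a_0^\vee=c-\hat\theta^\vee$. Hence $\hat a_0^\vee,\dots,\hat a_r^\vee$ is a basis of $\widehat N$, and $c=\sum g_i\hat a_i^\vee$ with $g_i>0$.

For a face $x$ of the alcove of type $I$, the simple coroots of $\widehat M_x$ are the $\hat a_i^\vee$ with $i\notin I$. All assertions for faces of this alcove follow, with the $\Lambda_z$ given by the dual basis. The general case follows by conjugation.
\end{proof}

Property (a) determines $\Lambda_z$. Hence $\sigma\in\Gamma$ carries $\Lambda_z:\widehat G_z\to\kappa_s^\times$ to $\Lambda_{\sigma(z)}$.

\subsection{Injectivity of the Rost invariant}
The next lemma is classical.
\begin{lem}\label{lem tits}
Let $M$ be a semisimple simply connected $\kappa$-group and let $I$ be a Galois orbit in its Dynkin diagram. Let $i\in I$ have field of definition $\kappa_i$. If the simple module of highest weight $\omega_i$ is defined over $\kappa_i$, then $M$ has a parabolic $\kappa$-subgroup whose Levi diagram is the complement of $I$.
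\end{lem}
\begin{proof}
Write $M$ as the twist of a quasi-split group $M^*$, with center $C$, by $\eta\in H^1(\kappa,M^*/C)$. Let $t$ be the image of $\eta$ in the flat cohomology group $H^2(\kappa,C)$. Let $L\subseteq M^*$ be the standard Levi subgroup whose diagram is the complement of $I$. The weights $\omega_j$, $j\in I$, identify $L/L^{\der}$ with $R_{\kappa_i/\kappa}\gm$. The image of $t$ in $H^2(\kappa,L/L^{\der})=\br\kappa_i$ is, up to sign, the Tits algebra of $\omega_i$ (cf.\ \cite{Tits}). It vanishes by hypothesis.

Choose a maximal torus $T\subseteq L$ with $T\cap L^{\der}$ anisotropic. Then $H^2(\kappa,T)$ injects into $H^2(\kappa,L/L^{\der})$. So $t$ dies in $H^2(\kappa,T)$ and comes from $H^1(\kappa,T/C)$. The map $H^1(\kappa,M^*/C)\to H^2(\kappa,C)$ is injective, because all inner forms of $M^*$ have trivial $H^1$. Thus $\eta$ comes from $T/C\subseteq L/C$, and we can twist the standard parabolic subgroup.
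\end{proof}

\begin{prop}\label{prop kernel}
For tame $H$, the map $\delta$ has trivial kernel.
\end{prop}
\begin{proof}
A class in the kernel is the image of a cocycle $(\xi_\sigma)$ with values in $\widehat G$. Let $\Gamma$ act on the building, and on the set $\widehat G$, by $\sigma*y=\xi_\sigma\sigma(y)$. By the Bruhat--Tits fixed point theorem there are a facet $x$ stable under the usual action and a facet $x'$ stable under $*$. Passing to faces, we may assume that their types $I$ and $I'$ are single orbits. The two actions agree on $\Delta$, so $I$ and $I'$ are equal or disjoint.

\smallskip\noindent\textbf{Reduction to equal types.}
Suppose that $I\cap I'=\emptyset$. We construct a $*$-stable facet of type $I$. After replacing the cocycle by a cohomologous one, $x$ and $x'$ span a facet. The action $h\mapsto\xi_\sigma\sigma(h)\xi_\sigma^{-1}$ on $\widehat G_{x'}$ defines a $\kappa$-form $\widehat M'$ of $\widehat M_{x'}$. Its Dynkin diagram has vertex set $\Delta\setminus I'$, with the given action of $\Gamma$.

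Let $\mathcal C$ be the set of $g\in\widehat G$ such that $gx$ and $x'$ span a facet. It is $*$-stable. Since $G$ is transitive on facets of type $I\cup I'$, we have $\mathcal C=\widehat G_{x'}\widehat G_x$. Fix a vertex $z$ of $x$, of type $i$. Let $W$ be the space of functions $f:\mathcal C\to\kappa_s$ such that, for all $g\in\mathcal C$,
\begin{itemize}
\item $f(gu)=f(g)\Lambda_z(u)$ for all $u\in\widehat G_x$;
\item the function $h\mapsto f(hg)$ on $\widehat G_{x'}$ comes from a regular function on $\widehat M_{x'}$.
\end{itemize}
The image of $\widehat G_x\cap\widehat G_{x'}$ in $\widehat M_{x'}$ is a parabolic subgroup $Q$. Restriction to $\widehat G_{x'}$ identifies $W$ with the space of regular functions on $\widehat M_{x'}$ which transform on the right under $Q$ by $\Lambda_z$. By Lemma \ref{lem coroots}(c), $W$ is the dual of the Weyl module of highest weight $\omega_i$ for the derived group, acting by left translation.

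The stabilizer $\Gal(\kappa_s/\kappa_i)$ of $i$ fixes $z$, and hence $\Lambda_z$. It acts on $W$ by
\[(\sigma f)(\sigma*g)=\sigma(f(g)).\]
This action is semilinear, continuous, and compatible with the action of $\widehat M'$. So the Weyl module descends to $\kappa_i$, and so does its unique simple quotient. By Lemma \ref{lem tits}, $\widehat M'$ has a parabolic $\kappa$-subgroup of the same type as $Q$. It corresponds to a $*$-stable facet of type $I\cup I'$, whose face of type $I$ is $*$-stable.

\smallskip\noindent\textbf{The case of equal types.}
After replacing the cocycle by a cohomologous one, $x'=x$. Then $\xi_\sigma\in\widehat G_x$ for all $\sigma$. By Lemma \ref{lem coroots}(b), the $\kappa$-group $\widehat M_x$ is an extension of a quasi-trivial torus by a simply connected semisimple group. So $H^1(\kappa,\widehat M_x)=1$. The image of our cocycle in $H^1(\kappa,M_x)$ is therefore trivial, and we conclude by (\ref{hensel}).
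\end{proof}

\begin{proof}[Proof of Theorem \ref{thm local}]
Each of the three classes of groups is stable under twisting by $H$-torsors; for tame groups this follows from Lemma \ref{lem unramified}. So it suffices to show that $R(\xi)=0$ implies $\xi=1$. For tame groups, combine Lemma \ref{lem delta} and Proposition \ref{prop kernel}. For inner type $\mathsf A$, use (K2).

Let $p\neq2$ and $H=\SU(B,\tau)$, where $B$ has center a quadratic field extension $L/F$. Considering a Sylow $2$-subgroup of the absolute Galois group, we find an extension $F'/F$ of odd degree over which the index of $B$ is a power of $2$. Then $H_{F'}$ is tame, so $\xi_{F'}=1$. By the theorem of Bayer-Fluckiger and Lenstra on odd degree extensions \cite{BL}, $\xi$ has trivial image in $H^1(F,\mathbf U(B,\tau))$. Hence $\xi$ is the boundary of a norm one element $\mu/\tau(\mu)$, with $\mu\in L^\times$. By the Appendix of \cite{PP},
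\[R(\xi)=\pm\Cor_{L/F}\bigl((\mu)\cup[B]\bigr).\]
Corestriction is injective by (K1), so $\mu=\Nrd(a)$ for some $a\in B^\times$ by (K2). The elements $\Nrd(a)/\tau(\Nrd(a))$ are exactly the reduced norms of elements of $\mathbf U(B,\tau)(F)$ (cf.\ Proposition 6.1 of \cite{Mer}). Thus $\xi=1$.
\end{proof}

\subsection{Split groups}
\begin{prop}\label{prop split}
For split $H$, the image of $\inv\circ R:H^1(F,H)\to\QZ$ is the set of elements killed by one of the $g_i$. For the types $\mathsf F_4,\mathsf E_6,\mathsf E_7,\mathsf E_8$, it is the set of elements of order at most $3,3,4,6$ respectively.
\end{prop}
\begin{proof}
Here $\Gamma$ acts trivially on $\Delta$, so each twisted action fixes a vertex. Hence $H^1(F,H)$ is the union of the images of the $H^1(\Gamma,G_z)$, for $z$ a vertex of a fixed $\Gamma$-stable alcove. If $z$ has type $i$, then $M_z=\widehat M_z^{\der}/\mu_{g_i}$ by Lemma \ref{lem coroots}(a). Under (\ref{hensel}), $\delta$ is the boundary map $H^1(\kappa,M_z)\to H^2(\kappa,\mu_{g_i})$. This map is surjective, as one sees on an anisotropic maximal torus. So the image of $\delta$ in $\br\kappa=\QZ$ is the set in the statement.

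If $\delta(\xi)$ has order $d$, it dies over an unramified extension of $F$ of degree $d$. Then so does $\xi$ by Proposition \ref{prop kernel}, and $dR(\xi)=0$. By Lemma \ref{lem delta}, $R(\xi)$ has order exactly $d$. Thus the image of $\inv\circ R$ lies in the stated finite set. It is the whole set because $R$ is injective and $H^1(F,H)$ has at least as many elements as the image of $\delta$.
\end{proof}
The same sets occur as Chern--Simons invariants of flat bundles on a $3$-torus in the work of Borel, Friedman and Morgan \cite{BFM}. What matters below is that they are not subgroups for these four types.

\section{Failure of strong approximation}
We exhibit failures of strong approximation that the reciprocity obstruction does not detect.

\subsection{Inner type}
Let $Z=E/\SL_1(A)$, with $A$ of exponent $m$. For $z=(z_v)\in Z(\BA_K^S)$, represent $[z_v]$ by $f_v\in K_v^\times$. For $\beta\in\FB_S(A)$ put
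\[\langle z,\beta\rangle:=\sum_{v\notin S}\inv_v\bigl((f_v)\cup\beta_v\bigr).\]
If $\beta_v=n_v[A_v]$, the term at $v$ is $n_v\inv_vR(z_v)$. So the sum is finite and independent of the choice of the $f_v$. The reciprocity obstruction is the restriction of this pairing to the subgroup
\[\overline H^3_{\nr,S}(Z,\QZ(2))\simeq\langle A\rangle\cap\FB_S(A).\]

\begin{prop}\label{prop pairing}
The group $\FB_S(A)$ is finite. The map $Z(\BA_K^S)\to\FB_S(A)^D$ is surjective and vanishes on $\overline{Z(K)}^S$.
\end{prop}
\begin{proof}
Let $U_0\subseteq X$ be a non-empty affine open set on which $A$ is unramified. Any $\beta\in\FB_S(A)$ is unramified on $U_0$, and $m\beta=0$ by Lichtenbaum's theorem. So $\FB_S(A)$ lies in the finite group ${}_m\!\br U_0$. The same theorem shows that $\FB_S(A)$ injects into $\prod_{v\notin S}\langle A_v\rangle$. Dually $\bigoplus_{v\notin S}\langle A_v\rangle^D$ surjects onto $\FB_S(A)^D$, and surjectivity follows from (\ref{local dual}) and Lemma \ref{lem closure}. For $z\in\overline{Z(K)}^S$ we may take all $f_v$ equal to one $f\in K^\times$. The class $(f)\cup\beta$ vanishes at the places of $S$, so Weil reciprocity gives $\langle z,\beta\rangle=0$.
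\end{proof}

\begin{eg}\label{eg elliptic}
Let $p$ be odd, let $\pi$ be a uniformizer of $k$ and let $u$ be a non-square unit. Take
\[X:\ y^2=x(x-\pi)(x+u),\qquad A=(u,\pi),\qquad S=\{\infty\},\qquad\beta=(u,x).\]
The divisor of $x$ is even, so $\beta\in\br X$. The equation shows that $\beta(\infty)=0$ and $\beta((0,0))=(u,\pi)\neq0$. We claim that $\beta\in\FB_S(A)$.

If $v$ has odd degree, then $[A_v]$ generates ${}_2\!\br\kappa(v)$, so $\beta_v\in\langle A_v\rangle$. If $u$ is a square in $\kappa(v)$, then $\beta_v=0$. In the remaining case the ramification index $e$ of $\kappa(v)/k$ is even. Let $n$ be the normalized valuation of $x(v)\in\kappa(v)^\times$. If $n<0$, the equation shows that $3n$ is even. If $n>e$, it shows that $n+e$ is even. If $0<n<e$, it shows that $u$ is a square in $\kappa(v)$, which is excluded. So $n$ is even and $\beta_v=0$, proving the claim.

Hence strong approximation away from $S$ fails. Yet $\overline H^3_{\nr,S}(Z,\QZ(2))=0$, because $A$ is not split at $\infty$.
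\end{eg}

\begin{eg}\label{eg line}
Let $K=k(t)$, with $p$ arbitrary, and let $u\in k^\times$ be a non-square. Choose distinct $a_0,\dots,a_r\in k$, with $r\geq1$, and put $\rho=\min_{i\neq j}|a_i-a_j|$. Choose $b_i\in k$ with $0<|a_i-b_i|<|4|\rho$. Put
\[f_i=\frac{t-a_i}{t-b_i},\qquad A=(u,f_0\cdots f_r),\qquad S=\{a_0\}.\]
At any place $v$ we have $|t(v)-b_i|\geq\rho$ for all indices $i$ but at most one. For these indices $|f_i(v)-1|<|4|$, so $f_i$ is a square in $K_v$. Thus $(u,f_1),\dots,(u,f_r)$ lie in $\FB_S(A)$, and their residues show that they are independent. So $\FB_S(A)$ has order at least $2^r$. Again $\overline H^3_{\nr,S}(Z,\QZ(2))=0$, because $A$ is ramified at $a_0$.
\end{eg}

\subsection{Outer type}
\begin{eg}\label{eg outer}
Let $K=k(t)$ and $L=k'(t)$, with $k'/k$ unramified quadratic. Choose $\alpha\in\CO_{k'}$ whose residue is not in the residue field $\mathbb F$ of $k$, and let $\alpha'$ be its conjugate. Let $\chi$ be an unramified cubic character of $k$, and let $B$ be the cyclic $L$-algebra $(\chi,(t-\alpha)/(t-\alpha'))$. Its corestriction to $K$ is trivial, so it has a unitary involution $\tau$. We show that for $H=\SU(B,\tau)$, strong approximation fails away from every $S$.

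Let $w$ be the Gauss valuation, with uniformizer $\pi\in k$. Then $B_w$ is an unramified division algebra. A class in $H^1(K_w,H)$ is given by a pair $(s,z)\in B_w^\times\times L_w^\times$ with $\tau(s)=s$ and $\Nrd(s)=N_{L_w/K_w}(z)$, up to $(s,z)\sim(as\tau(a),\Nrd(a)z)$ (cf.\ (29.18) of \cite{KMRT}). As $3w(s)=2w(z)$, we can make $s$ and $z$ units by taking for $a$ a power of $\pi$. The torsor then extends to a torsor under a semisimple simply connected $\CO_w$-group. It is trivial by Harder's theorem over $\mathbb F(t)$ \cite{Har} and Hensel's lemma. By (\ref{rec at P}) on $\mathbb P^1_{\CO_k}$, every $\xi\in H^1(K,H)$ therefore satisfies
\[\sum_{v\to P}\inv_vR(\xi)=0\quad\text{for every closed point }P.\]

Let $h\in\CO_k[t]$ be monic of odd degree with irreducible reduction. It defines a place $v\to P$, and we can choose $h$ so that no place of $S$ specializes to $P$. Then $L_v$ is a field and $B_v$ is split. So $H^1(K_v,H)$ classifies hermitian forms of rank $3$ and determinant $1$. It is non-trivial, since $\langle-\pi,-h,\pi h\rangle$ is anisotropic and $\langle-1,-1,1\rangle$ is not. By Theorem \ref{thm local}, a family of classes which is non-trivial exactly at $v$ violates the relation above. We conclude by Lemma \ref{lem closure}.
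\end{eg}

\subsection{Exceptional types}
\begin{thm}\label{thm exceptional}
Let $H$ be a simple $K$-group of type $\mathsf F_4$, $\mathsf E_6$, $\mathsf E_7$ or $\mathsf E_8$. For every $S$ there is a point of $Z(\BA_K^S)$ which is orthogonal to $\overline H^3_{\nr,S}(Z,\QZ(2))$ and does not lie in $\overline{Z(K)}^S$.
\end{thm}
\begin{proof}
Let $K'/K$ be a finite extension splitting $H$, and let $X'\to X$ be the corresponding cover. There are infinitely many places $v$ such that $K'$ embeds into $K_v^h$. Indeed, choose a finite extension $k'/k$ with $X'(k')\neq\emptyset$. The image of $X'(k')$ contains a non-empty open subset of $X(k')$. The points defined over proper subextensions of $k'/k$ are nowhere dense in $X(k')$. Every other point of this open set, outside the branch locus, gives such a place.

Choose three distinct such places $v_0,v_3,v_4\notin S$. Starting from any model, blow up the specialization of $v_0$ repeatedly. After finitely many steps this specialization $P$ lies only on the last exceptional component of the special fiber, and no place of $S\cup\{v_3,v_4\}$ specializes to it. By Lemma \ref{lem chain} we may also assume that $K'$ embeds into $K_P$. Then there is a single branch $\wp$ at $P$, and $H$ is split over $K_\wp$ and over $K_v$ for all $v\to P$. Choose two distinct places $v_1,v_2\to P$.

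Put $(a_1,a_2)=(\frac12,\frac13)$ in types $\mathsf F_4,\mathsf E_6$, and $(a_1,a_2)=(\frac14,\frac13)$ in types $\mathsf E_7,\mathsf E_8$. By Proposition \ref{prop split} there is an adelic point whose Rost invariants at $v_1,v_2,v_3,v_4$ are $a_1,a_2,-a_1,-a_2$, and are zero at the other places outside $S$. Their sum is zero, so the point is orthogonal to $\overline H^3_{\nr,S}(Z,\QZ(2))$.

If it were in $\overline{Z(K)}^S$, its local classes would come from some $\xi\in H^1(K,H)$. Then (\ref{rec at P}) would give $\inv_\wp R(\xi)=-a_1-a_2$. This has order $6$ in types $\mathsf F_4,\mathsf E_6$ and order $12$ in types $\mathsf E_7,\mathsf E_8$, contradicting Proposition \ref{prop split} for $K_\wp$.
\end{proof}

\section{Refined reciprocity obstructions to strong approximation}
We now show that the obstructions defined by $\FB_S(A)$ and by $Z(\BA_K^S)^\Omega$ are the only ones.

\subsection{Application to inner type $\mathsf A$}
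\begin{thm}\label{thm inner}
For every central simple $K$-algebra $A$ and $Z=E/\SL_1(A)$, the sequence
\[1\to\overline{Z(K)}^S\to Z(\BA_K^S)\to\FB_S(A)^D\to1\]
is exact. The reciprocity obstruction is the only one if and only if $\FB_S(A)\subseteq\langle A\rangle$. There is a finite set $S$ with $\FB_S(A)=0$.
\end{thm}
\begin{proof}
Let $m$ be the exponent of $A$, and let $z=(z_v)$ be orthogonal to $\FB_S(A)$. By Proposition \ref{prop pairing} and Lemma \ref{lem closure}, exactness amounts to finding $f\in K^\times$ which represents $[z_v]$ for all $v\notin S$.

Choose a non-empty open set $U_0\subseteq X\setminus S$ on which $A$ is unramified and all $[z_v]$ are trivial. The group ${}_m\!\br U_0$ is finite. So there is a finite set of places $\Sigma\supseteq X\setminus U_0$ with the following property: if $\beta\in{}_m\!\br U_0$ satisfies $\beta_v\in\langle A_v\rangle$ for all $v\in\Sigma$, then it does so for all $v$. Put $U=X\setminus\Sigma$, and consider the homomorphism of finite groups
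\[\varphi:H^1(U,\mu_m)\to\bigoplus_{v\in\Sigma\setminus S}\langle A_v\rangle^D.\]

A character of the target vanishing on the image of $\varphi$ is a family of classes $b_v\in\langle A_v\rangle$, $v\in\Sigma\setminus S$, orthogonal to $H^1(U,\mu_m)$. Put $b_v=0$ for $v\in S$. By (\ref{global dual}) there is $\beta\in{}_m\!\br U$ with $\beta_v=b_v$ for all $v\in\Sigma$. At a point of $U_0\cap\Sigma$, the class $\beta_v$ is a multiple of $[A_v]$, hence unramified. So $\beta\in{}_m\!\br U_0$, and the choice of $\Sigma$ gives $\beta\in\FB_S(A)$. The value of our character on $([z_v])_{v\in\Sigma\setminus S}$ is then $\langle z,\beta\rangle=0$.

It follows that $([z_v])_{v\in\Sigma\setminus S}$ is the image under $\varphi$ of some class. Represent its restriction to $K$ by $f\in K^\times$. For $v\in U$, the class $(f)\cup[A]$ is unramified at $v$, hence zero in $H^3(K_v)$. So $f$ also represents $[z_v]=1$ for $v\in U$, by (K2). This proves exactness.

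The second assertion follows from exactness, since a proper subgroup of $\FB_S(A)$ has a non-zero annihilator. For the third, start from any $S$. For each of the finitely many non-zero $\beta\in\FB_S(A)$, add to $S$ a place where $\beta_v\neq0$.
\end{proof}

\begin{cor}\label{cor good}
Let $A$ have exponent $m$. The reciprocity obstruction to strong approximation away from $S$ is the only one for $E/\SL_1(A)$ in each of the following cases.
\begin{itemize}
\item[(a)] (Zhang) $[A]\in\br X$ and $\Pic^0(X)/m=0$.
\item[(b)] $[A]$ comes from $\br k$ and $X$ has good reduction.
\end{itemize}
In case (b), $\FB_S(A)$ is cyclic, and its order is the greatest common divisor of $m$ and the degrees of the places of $S$.
\end{cor}
\begin{proof}
In both cases $\FB_S(A)\subseteq{}_m\!\br X=(\Pic X/m)^D$. In case (a) this group has order $m$, so it equals $\langle A\rangle$.

In case (b) the special fiber has a divisor of degree $1$, hence so does $X$. Thus $\br k$ injects into $\br K$, and $\Pic^0(X_{k'})=J(k')$ for every finite extension $k'/k$, where $J$ is the Jacobian. Take $k'/k$ unramified of degree $m$. It splits $A$, so any $\beta\in\FB_S(A)$ vanishes at all closed points of $X_{k'}$. The norm $J(k')\to J(k)$ is surjective by good reduction (cf.\ \S4 of \cite{Maz}). So the character of $\Pic X$ defined by $\beta$ factors through the degree. Hence $\beta\in{}_m\!\br k=\langle A\rangle$. Finally $n[A]$ vanishes at $v$ if and only if $m\mid n\deg v$, which gives the order.
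\end{proof}

\subsection{Application to simply connected stabilizers}
Let $k^{\nr}$ be the maximal unramified extension of $k$.
\begin{thm}\label{thm general}
Let $H$ be a simple $K$-group satisfying one of the following conditions.
\begin{itemize}
\item[(a)] $H$ is of inner type $\mathsf A$.
\item[(b)] $H$ is of outer type $\mathsf A$ and $p\neq2$.
\item[(c)] $H$ becomes strongly inner over a finite extension of $Kk^{\nr}$ of degree prime to $p$.
\end{itemize}
Then $\overline{Z(K)}^S=Z(\BA_K^S)^\Omega$.
\end{thm}
Condition (c) holds if $p$ divides neither the order of the center nor the order of the Galois action on the Dynkin diagram. Indeed, $H$ is then strongly inner over the fixed field of a Sylow $p$-subgroup. It also holds for groups of inner type defined over $k$, since they split over $k^{\nr}$. This covers all cases of Theorem \ref{intro general}.

\begin{proof}
If $z\in\overline{Z(K)}^S$, then by Lemma \ref{lem closure} it has the same local classes as a rational point. Using that point at the other valuations shows that $z\in Z(\BA_K^S)^\Omega$.

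Conversely, let $z\in Z(\BA_K^S)^\Omega$, and let $\gamma\in H^3(K)$ be a class as in the definition. Call an extension $F/K$ \emph{good} if $\gamma_F\in R(H^1(F,H))$. Any extension of a good field is good, and all $K_w$, $w\in\Omega$, are good.

\smallskip\noindent\textbf{Henselizations.}
The set $Z(K_w^h)$ is dense in $Z(K_w)$, and the $E(K_w)$-orbits are open. So $H^1(K_w^h,H)\to H^1(K_w,H)$ is surjective. The two fields have the same absolute Galois group, so $H^3(K_w^h)=H^3(K_w)$. Hence $K_w^h$ is good. By passage to the limit, it contains a good finite extension of $K$.

\smallskip\noindent\textbf{Choice of a model.}
Take any model, and let $w$ be the valuation of a component of its special fiber. A finite extension of $K$ inside $K_w^h$ lies in the function field of an \'etale neighborhood of the generic point of this component, with trivial residue extension. This neighborhood has a section over a dense affine open subset $U$ of the component, which lifts by Hensel's lemma. So the extension embeds into $K_U$, and $K_U$ is good for $U$ small enough. In particular, on any model only finitely many closed points $P$ are \emph{bad}, meaning that $K_P$ is not good.

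Blow up all bad points, and repeat. If this never stops, K\"onig's lemma gives an infinite sequence of bad points $P_0,P_1,\dots$ as in Lemma \ref{lem chain}. For the corresponding $w\in\Omega$, a good finite extension of $K$ inside $K_w^h$ embeds into some $K_{P_n}$. This is a contradiction. So there is a model on which every $K_P$ is good.

\smallskip\noindent\textbf{Patching.}
On this model choose, in each component of the special fiber, an open set $U$ with $K_U$ good. Let $\mathcal P$ be the set of remaining closed points. Choose classes $\xi_U\in H^1(K_U,H)$ and $\xi_P\in H^1(K_P,H)$, $P\in\mathcal P$, with Rost invariant $\gamma$.

Let $F=K_\wp$ for a branch $\wp$. Theorem \ref{thm local} applies to $H_F$. This is clear in cases (a) and (b). In case (c), the field $F^t$ contains $Kk^{\nr}$, and its finite extensions have $p$-power degree. So the extension in (c) embeds into $F^t$. Then $H$ is strongly inner over $F^t$, hence split by Lemma \ref{lem unramified}, and $H_F$ is tame.

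The classes $\xi_U$ and $\xi_P$ therefore agree on all branches. So they come from a class $\xi\in H^1(K,H)$. Each $K_v$, $v\in X^{(1)}$, contains one of the fields $K_U$ or $K_P$. Thus $R(\xi_v)=\gamma_v=R(z_v)$ for all $v\notin S$. Theorem \ref{thm local} over $K_v$ gives $\xi_v=[z_v]$, and we conclude by Lemma \ref{lem closure}.
\end{proof}

\subsection{Application to split stabilizers}
For spin groups and for type $\mathsf G_2$ there is no obstruction at all, whatever $p$ is.
\begin{prop}\label{prop spin}
Let $H$ be of type $\mathsf G_2$, or let $H=\Spin(\phi)$ for a quadratic form $\phi$ of dimension at least $7$. Then $Z$ satisfies strong approximation away from $S$.
\end{prop}
\begin{proof}
The Rost invariant takes values in $H^3(-,\Z/2)$. It is the Arason invariant of the difference of the two octonion norm forms, or of the two quadratic forms (cf.\ \S31 of \cite{KMRT}). Anisotropic quadratic forms over $K$ have dimension at most $8$, by \cite{PS10} for $p\neq2$ and by \cite{Leep} in general. So every non-zero class in $I^3(K)$ is represented by a form similar to a $3$-fold Pfister form. Hence every $\gamma\in H^3(K,\Z/2)$ is the Arason invariant of a $3$-fold Pfister form $\psi$.

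This shows that $R:H^1(K,H)\to H^3(K,\Z/2)$ is surjective in type $\mathsf G_2$. It is also surjective for $\Spin(\phi)$: the anisotropic part of $\phi\perp\psi$ has dimension at most $8$ and of the same parity as $\dim\phi$, so $\phi\perp\psi$ is Witt equivalent to a form of dimension $\dim\phi$.

Since $X\setminus S$ is affine, $H^4(X\setminus S,\Z/2)=0$. By the localization sequence, $H^3(K,\Z/2)$ surjects onto $\bigoplus_{v\notin S}H^3(K_v,\Z/2)$. Now apply Theorem \ref{thm local} and Lemma \ref{lem closure}.
\end{proof}

\begin{cor}\label{cor split}
Let $H$ be split semisimple simply connected. Then $E/H$ satisfies strong approximation away from $S$ if and only if $H$ has no factor of type $\mathsf F_4$, $\mathsf E_6$, $\mathsf E_7$ or $\mathsf E_8$.
\end{cor}
\begin{proof}
By Lemma \ref{lem closure} we may treat each simple factor separately. Split groups of types $\mathsf A$ and $\mathsf C$ have no non-trivial torsors over a field. The other types are covered by Proposition \ref{prop spin} and Theorem \ref{thm exceptional}.
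\end{proof}

We do not know whether Theorem \ref{thm general} holds for all simple groups when $p=2$ or $3$. Conditions (a), (b) and (c) enter its proof only through the injectivity of the Rost invariant over the fields $K_\wp$. It would therefore suffice to extend Theorem \ref{thm local} to the remaining groups that are not tame.

\end{document}
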